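# Minimax Prediction of a Hidden Markov Process with an Arbitrary State Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal rates for predicting and compressing a hidden Markov process are known when the number of hidden states is fixed. We determine them, up to logarithmic factors, when the state space is arbitrary and the transition density is bounded above and below. For an alphabet of size $q$, both the minimax redundancy and $n$ times the minimax prediction risk equal $\exp\{2\sqrt{\log q\,\log n}\}$ up to a factor $(\log n)^{\pm2}$. If the transition density is $\beta$-Hölder on a $d$-dimensional cube, the exponent is divided by $\sqrt{1+2\beta/d}$. The latent dimension therefore causes no polynomial loss. Without the lower bound on the density, and with no mixing assumption, the redundancy is still $\exp\{\Theta(\sqrt{\log n})\}$. One estimator attains all these upper bounds. It is built from linear recurrent networks of subpolynomial width.

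**Keywords:** hidden Markov model, linear recurrent network, minimax optimality, model reduction, sequential prediction, universal coding

## 1. Introduction

Let $Y_1,\dots,Y_n$ be symbols from an alphabet of size $q$, emitted by an unobserved stationary Markov chain. The state space, the transition kernel and the emission probabilities are unknown. Two basic tasks are to predict $Y_{n+1}$ and to compress the sequence. We measure performance in both by Kullback–Leibler divergence from the true law.

For a chain with $k$ states, Han et al. (2024) showed that the prediction risk is $O\{k(k+q)(\log n)/n\}$, with a matching lower bound when $n$ exceeds a fixed power of $k$. The upper bound says nothing once $k\ge\sqrt n$, or when the state is continuous. The lower bound shows that a polynomial loss is unavoidable if $k$ may grow and the kernel is unrestricted.

The customary restriction on a general state space is that the transition density lies between two positive constants. This condition underlies classical results on filter stability (Atar and Zeitouni, 1997) and likelihood inference (Douc et al., 2004). It places no limit on the size or dimension of the state space, and it defines an infinite-dimensional class of processes. To our knowledge, the minimax rate over this class has remained open.

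We show that the rate is governed by

$$
\psi(n)=\exp\Big\{2\sqrt{\frac{\log q\,\log n}{1+2\gamma}}\Big\}. \tag{1}
$$

Here $\gamma=0$ for an arbitrary state space, and $\gamma=\beta/d$ for a $\beta$-Hölder transition density in dimension $d$. Up to logarithmic factors, the minimax redundancy is $\psi(n)$ and the minimax prediction risk is $\psi(n)/n$ (Theorem 1). The redundancy thus grows faster than every power of $\log n$ and more slowly than every power of $n$. If the density is only bounded above, the same holds with an upper bound of $\psi(n)^2$ (Theorem 2).

The main difficulty is approximation. The likelihood integrates over the whole hidden path, and discretizing a $d$-dimensional state to accuracy $\epsilon$ in the usual way takes $\epsilon^{-d/\beta}$ points. Without smoothness, no such grid is available. We instead compute the likelihood by a linear recurrent network that uses the same $q$ matrices at every time step, and we prove that width $\exp\{O(\sqrt{\log(1/\epsilon)})\}$ suffices (Theorem 3).

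The closest earlier results that do not count states use a finite window of the past. Sharan et al. (2018) proved that a window of length $m$ loses $O(1/m)$ when the mutual information between past and future is bounded. The preprint *Short-Context Prediction in Continuous-State Dynamical Systems* (2026) treats continuous-state models in this way. Fitting an unrestricted Markov chain of order $m$ costs about $q^m/n$ (Han et al., 2023). This approach gives the rate $1/\log n$ under an upper bound on the density. Under two-sided bounds it gives $n^{-c}$, where $c<1$ deteriorates as the bounds move apart. We improve both rates to $n^{-1+o(1)}$ and, in the second case, identify the $o(1)$ term.

In related statistical work, Lehéricy (2021) proved an oracle inequality for fitting finite-state models to general processes, which leaves the approximation error to be bounded. Gassiat et al. (2020) proved consistency for translation models with a general state space. They recover the hidden kernel, which we do not attempt.

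Sections 2–4 introduce the problem, the estimator and the model classes. Section 5 states the results and outlines the arguments, and Section 6 lists what remains open. The proofs are in the Appendix.

### 1.1 Notations and Definitions

Write $[q]=\{1,\dots,q\}$, with $q\ge2$, and $y_i^j=(y_i,\dots,y_j)$. A word $w$ is a finite sequence in $[q]$. Its length is $|w|$, and $wv$ denotes concatenation. Logarithms are natural.

For $\beta>0$, let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. A function belongs to the Hölder ball $\mathcal H^{\beta,B}$ if its partial derivatives of order at most $\lfloor\beta\rfloor$ are bounded by $B$, and those of order $\lfloor\beta\rfloor$ are $(\beta-\lfloor\beta\rfloor)$-Hölder with constant $B$.

Positive constants $c,C,C_0,\dots$, and the constants in $O(\cdot)$ and $\lesssim$, depend only on $(q,B)$ and, in the smooth case, on $(\beta,d)$.

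## 2. Hidden Markov Models

Let $(\mathcal Z,\lambda)$ be a probability space. Let $(Z_i)$ be a stationary Markov chain on $\mathcal Z$ with transition kernel $t(z,z')\lambda(\mathrm dz')$, where $t$ is jointly measurable. Given the chain, the $Y_i$ are independent and $\mathbb P(Y_i=y\mid Z_i=z)=g_y(z)$. The emission functions $g_y$ are arbitrary.

We write $P$ for the law of $(Y_i)$ and $P_n$ for that of $Y_1^n$. If $Z_0$ is instead drawn from a distribution $\nu$, the probability of a word $w=y_1^m$ is

$$
P^\nu(w)=\int\nu(\mathrm dz_0)\prod_{i=1}^m t(z_{i-1},z_i)\,g_{y_i}(z_i)\,\lambda(\mathrm dz_i).
$$

We also put $p_y=\int g_y\,\mathrm d\lambda$ and $p(w)=\prod_ip_{y_i}$.

For a class $\mathcal P$ of models, the minimax redundancy and prediction risk are

$$
\mathrm{Red}_n(\mathcal P)=\inf_Q\sup_{P\in\mathcal P}\mathrm{KL}(P_n\|Q),
$$

$$
\mathrm{Risk}_n(\mathcal P)=\inf_Q\sup_{P\in\mathcal P}\mathbb E\,\mathrm{KL}\big(P(\cdot\mid Y_1^n)\,\|\,Q(\cdot\mid Y_1^n)\big).
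$$

The first infimum is over distributions on $[q]^n$, and the second is over predictors of $Y_{n+1}$.

## 3. Linear Recurrent Networks

Let $\mathcal N(r,N)$ be the set of tuples $M=(M_1,\dots,M_q)$ of $r\times r$ matrices whose entries are multiples of $1/N$ in $[-N,N]$. The network $M$ maps a word to

$$
f_M(y_1^m)=(M_{y_m}\cdots M_{y_1})_{11}.
$$

It has $qr^2$ parameters, whatever the length of the word. Such networks are also called weighted automata or observable operator models (Jaeger, 2000).

A network defines distributions on $[q]^n$ in two ways.

* The *global* distribution is proportional to $|f_M(w)|+n^{-1}q^{-n}$.
* A *windowed* distribution is specified by $m\in[N]$ and $\tilde p\in\{0,1/N,\dots,1\}^q$. After $y_1^i$, it gives the symbol $y$ probability proportional to $\tilde p_y|f_M(y_{i-m+1}^i\,y)|$. It predicts uniformly if $i<m$ or if these weights all vanish.

Let $\mathcal Q(r,N)$ be the list of distributions obtained from $\mathcal N(r,N)$. Following the usual mixture construction (Barron and Cover, 1991; Yang and Barron, 1999), define

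$$
\widehat Q_n=\sum_{r,N\ge1}\frac{1}{r(r+1)N(N+1)\,|\mathcal Q(r,N)|}\sum_{Q\in\mathcal Q(r,N)}Q .
$$

Since $|\mathcal Q(r,N)|\le(2N^2+1)^{qr^2}\{1+N(N+1)^q\}$, every $Q\in\mathcal Q(r,N)$ satisfies

$$
\mathrm{KL}(P_n\|\widehat Q_n)\le \mathrm{KL}(P_n\|Q)+Cr^2\log(2N). \tag{2}
$$

For prediction we use the averaging rule of Han et al. (2024):

$$
\widetilde Q_n(y\mid y_1^n)=\frac1n\sum_{i=1}^n\widehat Q_{n+1}\big(Y_{i+1}=y\mid Y_1^i=y_{n-i+1}^n\big). \tag{3}
$$

These procedures depend only on $q$ and $n$.

## 4. Bounded Transition Densities

### 4.1 Boundedness Assumptions

Fix $B>1$. We consider two conditions.

* **(U)** $t(z,z')\le B$ for all $z,z'$.
* **(L)** $t(z,z')\ge1/B$ for all $z,z'$.

### 4.2 Example: Chains with Many States

Let $\mathcal Z=[k]$ and let $\lambda$ be uniform. Condition (U) says that every transition probability is at most $B/k$. Our constants do not depend on $k$. Condition (U) also holds for every chain with at most $B$ states, including periodic and reducible ones, so it does not imply mixing.

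### 4.3 Example: Noisy Dynamical Systems

On a torus of any dimension, let $Z_{i+1}=f(Z_i)+\xi_i$, where $f$ is any measurable map and the $\xi_i$ are i.i.d. Condition (U) holds if the noise density is at most $B$, and (L) holds if it is at least $1/B$.

## 5. Main Results

### 5.1 Assumptions

We treat smooth kernels together with general ones. The smoothness condition is the following.

* **(S)** $\mathcal Z=[0,1]^d$, $\lambda$ is Lebesgue measure, and $t\in\mathcal H^{\beta,B}$ on $[0,1]^{2d}$.

Throughout, $\mathcal P$ denotes either of two classes:

1. all models, on all probability spaces, that satisfy (U) and (L), in which case $\gamma=0$;
2. all models that satisfy (U), (L) and (S), in which case $\gamma=\beta/d$.

The class $\mathcal P^+\supset\mathcal P$ is defined in the same way without (L). We put $\kappa=1/2+\gamma$ and define $\psi$ by (1).

### 5.2 Convergence Rate

**Theorem 1.** *For every $n\ge C$,*

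$$
\frac{c\,\psi(n)}{(\log n)^2}\le \mathrm{Red}_n(\mathcal P)\le C\psi(n)(\log n)^2
$$

*and*

$$
\frac{c\,\psi(n)}{n(\log n)^2}\le \mathrm{Risk}_n(\mathcal P)\le \frac{C\psi(n)(\log n)^2}{n}.
$$

*The upper bounds are attained by $\widehat Q_n$ and $\widetilde Q_n$.*

The bound $B$ affects only the constant factors. The latent dimension enters $\psi$ only through $\beta/d$, and the resulting rate is never worse than that for an arbitrary state space.

**Theorem 2.** *For every $n\ge C$, both $\mathrm{Red}_n(\mathcal P^+)$ and $n\,\mathrm{Risk}_n(\mathcal P^+)$ lie between $c\,\psi(n)(\log n)^{-2}$ and $C\psi(n)^2(\log n)^2$. The upper bounds are attained by the same procedures.*

For the lower bound, we build a chain that carries information about $a$ consecutive symbols. Storing the $i$th symbol requires $q^i$ orthogonal modes, and a bounded kernel can transmit that many modes with amplitude $q^{-\kappa i}$ each. We join two such structures through an unknown $q^a\times q^a$ sign matrix. This places $q^{2a}$ unknown signs in a signal of amplitude about $q^{-\kappa a^2}$. The signs cannot be learned once the amplitude is near $n^{-1/2}$, and at that point $q^{2a}\approx\psi(n)$.

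### 5.3 Approximation Theory

The upper bounds rest on the following model reduction theorem.

**Theorem 3.** *Let $0<\epsilon\le1/2$. There is an integer $r\le C\sqrt{\log(1/\epsilon)}\,\psi(1/\epsilon)$ such that the following hold for every integer $N\ge Cr\epsilon^{-2}$.*

*(i) For every model in $\mathcal P^+$, there is $M\in\mathcal N(r,N)$ such that*

$$
\sum_{w\in[q]^m}|P^\lambda(w)-f_M(w)|\le m\epsilon^2\qquad\text{for all } m\le1/\epsilon .
$$

*(ii) For every model in $\mathcal P$, there are an initial distribution $\mu$ and $M\in\mathcal N(r,N)$ such that*

$$
|P^\mu(w)-p(w)f_M(w)|\le |w|\,\epsilon^2P^\mu(w)\qquad\text{whenever } |w|\le1/\epsilon .
$$

A single transition is hard to approximate: removing $j$ singular directions may leave an error of order $j^{-\kappa}$. Over several transitions, however, these errors multiply. At depth $i$ there are $q^i$ words, so we can remove $q^{a-i}$ directions for each of them at a cost of $q^a$ dimensions. After $a$ steps, the remainder is about $\prod_iq^{-\kappa(a-i)}\approx q^{-\kappa a^2/2}$.

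Doing the same in reversed time squares the error. The Kullback–Leibler divergence squares it again, which is why $\epsilon=n^{-1/4}$ suffices in Theorem 1.

Projecting on both forward and backward subspaces is a standard device in the reduction of bilinear systems (Breiten and Damm, 2010) and weighted automata (Balle et al., 2019). Our contribution is the subspace of Proposition 7, whose dimension is controlled without any assumption on the Hankel spectrum of the process.

## 6. Discussion

Three questions remain. First, the bounds of Theorem 1 differ by a factor $(\log n)^4$. Second, Theorem 2 determines the constant in the exponent only up to a factor of two. We do not know whether $\psi(n)$ is the correct rate without (L). Third, our results are statistical. We have no polynomial-time algorithm for evaluating $\widehat Q_n$.

## Appendix A. Auxiliary Lemmas

**Lemma 4 (Low-rank approximation).** *Take a model in $\mathcal P^+$, a probability measure $\mu$ on $\mathcal Z$, and a measurable function $0\le h\le q$. On $L^2(\mu)$, define*

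$$
(Tu)(z')=\int u(z)t(z,z')\mu(\mathrm dz),\qquad Au=h\,Tu .
$$

*Then $\|A\|\le qB$. For every integer $j\ge1$, the operator $A$ is within $C_0j^{-\kappa}$ in operator norm of an operator of rank at most $j$.*

*Proof.* The norm bound follows from (U).

For each $j$, there is a kernel $t_j$ of rank at most $j$ with $\sup|t-t_j|\le Cj^{-\gamma}$. If $\gamma=0$, take $t_j=0$. Under (S), split $[0,1]^d$ into $J^d$ equal cubes and use the Taylor polynomial in $z$ on each cube. This has rank $O(J^d)$ and error $O(J^{-\beta})$. For bounded $j$, the zero kernel suffices.

The operator with kernel $t-t_j$ has Hilbert–Schmidt norm at most $Cj^{-\gamma}$. Its $(j+1)$st singular value is therefore at most $Cj^{-\gamma-1/2}$. Hence $T$ is within $Cj^{-\kappa}$ of an operator of rank at most $2j$. Multiply by $h$ and adjust the constant. ∎

Let $\lambda_y=g_y\lambda/p_y$ if $p_y>0$, and $\lambda_y=\lambda$ otherwise. The next lemma is the classical forgetting property (see Douc et al., 2004), in the relative form that we need.

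**Lemma 5 (Forgetting).** *Assume (U) and (L), and put $\rho=1-B^{-2}$. Let $w=y_1^m$ satisfy $p(w)>0$, and let $p_y>0$. For all initial distributions $\nu,\nu'$,*

$$
\frac1B\le\frac{P^\nu(y\mid w)}{p_y}\le B,\qquad \frac{|P^\nu(y\mid w)-P^{\nu'}(y\mid w)|}{p_y}\le B\rho^m .
$$

*Proof.* Put $b_m=1$ and $\phi_m(z)=\int t(z,z')\lambda_y(\mathrm dz')\in[1/B,B]$. For $i<m$, define

$$
b_i(z)=\int t(z,z')b_{i+1}(z')\lambda_{y_{i+1}}(\mathrm dz'),
$$

$$
\phi_i(z)=\frac1{b_i(z)}\int t(z,z')b_{i+1}(z')\phi_{i+1}(z')\lambda_{y_{i+1}}(\mathrm dz').
$$

The Markov kernel in the second formula dominates $B^{-2}$ times the normalization of $b_{i+1}\lambda_{y_{i+1}}$, which does not depend on $z$. Each step therefore contracts the oscillation by the factor $\rho$. Thus $\phi_0$ takes values in $[1/B,B]$ and has oscillation at most $B\rho^m$. Finally, $P^\nu(y\mid w)/p_y=\int b_0\phi_0\,\mathrm d\nu/\int b_0\,\mathrm d\nu$ is an average of $\phi_0$. ∎

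The following reduction is that of Han et al. (2024, Propositions 1 and 2), with the memory term bounded through (U).

**Lemma 6 (From compression to prediction).** *Assume (U). Let $Q$ be a distribution on $[q]^{n+1}$, and form $\widetilde Q$ from $Q$ as in (3). Then*

$$
n\,\mathbb E\,\mathrm{KL}\big(P(\cdot\mid Y_1^n)\|\widetilde Q(\cdot\mid Y_1^n)\big)\le\mathrm{KL}(P_{n+1}\|Q)+\log B .
$$

*Proof.* By convexity and stationarity, the left side is at most

$$
\sum_{i=1}^n\mathbb E\,\mathrm{KL}\big(P(\cdot\mid Y_1^i)\|Q(\cdot\mid Y_1^i)\big)+\sum_{i=1}^nI(Y_{i+1};Y_{i-n+1}^0\mid Y_1^i).
$$

The chain rule bounds the first sum by $\mathrm{KL}(P_{n+1}\|Q)$. By data processing, the second is at most

$$
\sum_iI(Y_{i+1};Z_0\mid Y_1^i)\le I(Z_0;Z_1)\le\mathbb E\log t(Z_0,Z_1)\le\log B .\qquad∎
$$

## Appendix B. Proofs for the Approximation Theory

For operators $A_1,\dots,A_q$ and a word $w=y_1^m$, write $A_w=A_{y_m}\cdots A_{y_1}$. The empty product is the identity.

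**Proposition 7 (An almost invariant subspace).** *Let $A_1,\dots,A_q$ be operators on $L^2(\mu)$ that satisfy the conclusion of Lemma 4. Let $a\ge2$ and $\sigma=C_0q^{-\kappa(a-1)/2}$. There is a subspace $V$ of dimension at most $4aq^a$, with orthogonal projection $\Pi$ and $\Pi^\perp=I-\Pi$, such that:*

*(a) $A_w1\in V$ and $A_w^*1\in V$ whenever $|w|\le a$;*

*(b) $\|\Pi^\perp A_w\|\le\sigma^{|w|}$ and $\|A_w\Pi^\perp\|\le\sigma^{|w|}$ whenever $1\le|w|\le a$.*

*Proof.* For $i\in[a]$, write $A_y=L_{y,i}+R_{y,i}$, where $L_{y,i}$ has rank at most $q^{a-i}$ and $\|R_{y,i}\|\le C_0q^{-\kappa(a-i)}$. Let $V_1$ be the sum of the ranges of

$$
R_{y_1,1}\cdots R_{y_{i-1},i-1}L_{y_i,i},\qquad i\in[a],\quad y_1^i\in[q]^i .
$$

Then $\dim V_1\le\sum_{i\le a}q^iq^{a-i}=aq^a$. For $l\le a$, expanding from the left gives

$$
A_{y_1}\cdots A_{y_l}=\sum_{i=1}^lR_{y_1,1}\cdots R_{y_{i-1},i-1}L_{y_i,i}A_{y_{i+1}}\cdots A_{y_l}+R_{y_1,1}\cdots R_{y_l,l}.
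$$

The sum has range in $V_1$. The last term has norm at most $\sigma^l$, because $\sum_{i\le l}(a-i)\ge l(a-1)/2$.

Construct $V_2$ in the same way from the adjoints. Let $V$ be spanned by $V_1$, $V_2$ and the vectors in (a), of which there are at most $4q^a$. The first bound in (b) follows from $V_1\subset V$. The second follows from $V_2\subset V$ by taking adjoints. ∎

### B.1 Proof of Theorem 3

We prove both parts together, using a different norm for each.

**Step 1: Operators.** For (i), put $\mu=\lambda$ and $h_y=g_y$. For (ii), put $\mu=q^{-1}\sum_y\lambda_y$ and $h_y=\mathrm d\lambda_y/\mathrm d\mu\in[0,q]$. In both cases, define $A_yu=h_yTu$ on $L^2(\mu)$ and

$$
F(w)=\langle1,A_w1\rangle .
$$

Then $P^\lambda(w)=F(w)$ in case (i), and $P^\mu(w)=p(w)F(w)$ in case (ii). In case (ii), $\int h_y\,\mathrm d\mu=1$, so (U) and (L) give

$$
1/B\le F(wy)/F(w)\le B. \tag{4}
$$

**Step 2: Norms.** For a family $x=(x(w))_{w\in[q]^i}$ of vectors or scalars, define

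$$
\|x\|_{(i)}=\sum_w\|x(w)\|\ \text{ in case (i)},\qquad \|x\|_{(i)}=\max_w\frac{\|x(w)\|}{F(w)}\ \text{ in case (ii)}.
$$

Given operators $(L_v)_{v\in[q]^l}$, let $Lx$ be the family $wv\mapsto L_vx(w)$. With $\theta=qB$ and $K=qB^4$, we claim that

$$
\|Lx\|_{(i+l)}\le\theta^l\max_v\|L_v\|\,\|x\|_{(i)}, \tag{5}
$$

$$
\|Lx\|_{(i+l)}\le K\|x\|_{(i)}\qquad\text{if } L_v=A_v\text{ for all } v. \tag{6}
$$

Inequality (5) follows by counting words in case (i), and from (4) in case (ii). For (6), we may assume $l\ge1$.

In case (i), every $u$ satisfies $\sum_y\|A_yu\|_{L^1}\le\|u\|_{L^1}$ and $\|A_yu\|\le B\|u\|_{L^1}$. Hence $\sum_v\|A_vu\|\le qB\|u\|$, which gives (6).

In case (ii), we have $|Tu|\le B\|u\|$ and $TA_w1\ge F(w)/B$ pointwise. Since the operators preserve positivity,

$$
|A_vu|\le B^2\frac{\|u\|}{F(w)}\,A_{wv}1 .
$$

Moreover, $\|A_{wv}1\|\le qB^2F(wv)$ by (U) and (4). This gives (6).

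**Step 3: The network.** Choose an integer $C_1\ge1$ with $\theta C_0q^{-\kappa(C_1-1)/2}\le1/(6K)$. Set

$$
a=\Big\lceil\sqrt{\frac{2\log(1/\epsilon)}{\kappa\log q}}\Big\rceil+C_1,\qquad r=4aq^a,\qquad \epsilon_0=\frac{\epsilon}{6K}.
$$

Then $r$ satisfies the stated bound. Also $\theta\sigma\le(6K)^{-1}q^{-\kappa(a-C_1)/2}$, so

$$
\theta\sigma\le1/6,\qquad(\theta\sigma)^a\le\epsilon_0. \tag{7}
$$

Take $V$ from Proposition 7, with an orthonormal basis whose first element is the function $1$. Let $M_y$ be the matrix of $\Pi A_y|_V$, with its entries rounded to multiples of $1/N$. After padding with zeros, $M\in\mathcal N(r,N)$. We regard $M_y$ as an operator on $V$. The condition on $N$ ensures that

$$
\theta\,\|(\Pi A_y-M_y)|_V\|\le\theta r/N\le\epsilon_0^2. \tag{8}
$$

Define $x_0=1$ and $x_i=M_{y_i}x_{i-1}$, so that $f_M(y_1^i)=\langle1,x_i\rangle$. The error made at step $i$ is

$$
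\delta_i=A_{y_i}x_{i-1}-x_i=e_i+e_i',
$$

where $e_i=\Pi^\perp A_{y_i}x_{i-1}$ and $e_i'=(\Pi A_{y_i}-M_{y_i})x_{i-1}$. All these are families indexed by $y_1^i$. Writing $A_{k:i}=A_{y_i}\cdots A_{y_k}$, we have

$$
x_i=A_{1:i}1-\sum_{k=1}^iA_{k+1:i}\,\delta_k. \tag{9}
$$

**Step 4: The errors stay small.** We show by induction that, for $i\le1/\epsilon$,

$$
\|e_i\|_{(i)}\le2\epsilon/3,\qquad\|e_i'\|_{(i)}\le2K\epsilon_0^2\le\epsilon/3. \tag{10}
$$

Assume (10) before time $i$. Then $\|\delta_k\|_{(k)}\le\epsilon$ for $k<i$. By (6) and (9),

$$
\|x_k\|_{(k)}\le K(1+k\epsilon)\le2K\qquad(k<i).
$$

The bound on $e_i'$ now follows from (5) and (8).

For $e_i$, unroll the recursion for $s=\min(a,i)$ steps:

$$
e_i=\Pi^\perp A_{i-s+1:i}\,x_{i-s}-\sum_{l=1}^{s-1}\Pi^\perp A_{i-l+1:i}\,\delta_{i-l}.
$$

If $i\le a$, the first term vanishes by Proposition 7(a). In all cases, Proposition 7(b), (5) and (7) give

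$$
\|e_i\|_{(i)}\le2K(\theta\sigma)^a+\epsilon\sum_{l\ge1}(\theta\sigma)^l\le\frac\epsilon3+\frac\epsilon3 .
$$

This proves (10).

**Step 5: The output error is quadratic.** For $m\le1/\epsilon$, equation (9) gives

$$
F(y_1^m)-f_M(y_1^m)=\sum_{k=1}^m\langle1,A_{k+1:m}e_k\rangle+\sum_{k=1}^m\langle1,A_{k+1:m}e_k'\rangle .
$$

By (6) and (10), each term of the second sum has $\|\cdot\|_{(m)}$-norm at most $2K^2\epsilon_0^2=\epsilon^2/18$.

In the first sum, a term with $m-k\le a$ is zero, because $A_{k+1:m}^*1\in V$ and $e_k\perp V$. If $m-k>a$, write

$$
A_{k+1:m}e_k=A_{k+a+1:m}\,(A_{k+1:k+a}\Pi^\perp)\,e_k .
$$

By Proposition 7(b), (5), (6) and (10), this term has norm at most $K(\theta\sigma)^a\cdot2\epsilon/3\le\epsilon^2/9$.

Therefore $\|F-f_M\|_{(m)}\le m\epsilon^2$. This is assertion (i) in the first case. In the second case, multiplying by $p(w)$ gives assertion (ii). ∎

## Appendix C. Proofs for the Convergence Rate

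Throughout this appendix, $n$ is larger than a suitable constant. By Lemma 6, it suffices to prove the upper bounds for redundancy and the lower bound for prediction. Indeed, $\psi(n+1)/\psi(n)\to1$ and $\psi(n)/(\log n)^2\to\infty$. Since $\mathcal P\subset\mathcal P^+$, the lower bound is needed only for $\mathcal P$.

### C.1 The Upper Bound in Theorem 1

Apply Theorem 3(ii) with $\epsilon=n^{-1/4}$ and $N=n^3$. Since $\psi(n^{1/4})^2=\psi(n)$, we have $r^2\lesssim\psi(n)\log n$. Let $Q$ be the windowed distribution given by the resulting network, with

$$
m=\lceil\log n/\log(1/\rho)\rceil,\qquad\tilde p_y=\lceil Np_y\rceil/N .
$$

Note that $m+1\le1/\epsilon$.

Fix a past $y_1^i$ of positive probability, with $i\ge m$, and let $w$ consist of its last $m$ symbols. Put $\pi_y=P(y\mid y_1^i)$. Then $\pi_y=P^\nu(y\mid w)$, where $\nu$ is the law of $Z_{i-m}$ given $y_1^{i-m}$. Symbols with $p_y=0$ have $\pi_y=\tilde p_y=0$ and can be ignored. For the others, define

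$$
u_y=\frac{p(wy)f_M(wy)}{P^\mu(w)} .
$$

Theorem 3(ii) and Lemma 5 give

$$
u_y=\pi_y\{1+O(\tau)\},\qquad0<u_y/p_y\le2B,\qquad\text{where } \tau=\frac{\log n}{\sqrt n}.
$$

Bounding the Kullback–Leibler divergence by the $\chi^2$-divergence, we obtain $\mathrm{KL}(\pi\,\|\,u/\sum_yu_y)\lesssim\tau^2$.

The prediction of $Q$ is proportional to $\tilde u_y=u_y\tilde p_y/p_y$. We have $\tilde u_y\ge u_y$ and $\sum_y\tilde u_y\le\sum_yu_y+2qB/N$. Hence

$$
\mathrm{KL}\big(\pi\,\|\,Q(\cdot\mid y_1^i)\big)\lesssim\tau^2+1/N .
$$

The first $m$ steps cost at most $m\log q$. The chain rule therefore gives $\mathrm{KL}(P_n\|Q)\lesssim(\log n)^2$. By (2),

$$
\mathrm{KL}(P_n\|\widehat Q_n)\lesssim\psi(n)(\log n)^2 .\qquad∎
$$

### C.2 The Upper Bound in Theorem 2

Apply Theorem 3(i) with $\epsilon=1/n$, $m=n$ and $N=n^3$. Then $r^2\lesssim\psi(n)^2\log n$ and $\sum_w|P^\lambda(w)-f_M(w)|\le1/n$. Let $Q$ be the global distribution of $M$. Its normalizing constant is at most $1+2/n\le2$.

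The stationary density is at most $B$, so $P_n\le BP^\lambda$. On the set where $|f_M|\ge P^\lambda/2$, we thus have $P_n/Q\le4B$. The complement has $P^\lambda$-probability at most $2/n$, and hence $P_n$-probability at most $2B/n$. On it, $P_n/Q\le2nq^n$. Therefore

$$
\mathrm{KL}(P_n\|Q)\le\log(4B)+\frac{2B}{n}\log(2nq^n)\lesssim1 ,
$$

and (2) completes the proof. ∎

### C.3 The Lower Bound

We construct models on $[0,1]^d$ with Lebesgue measure. For the class without smoothness, take $d=1$ and $\beta=0$ below. Fix an integer $a\ge2$, to be chosen later, and put $\ell=2a+2$.

**Step 1: Cells and emissions.** There are $\ell$ levels, numbered $0,\dots,2a+1$. Level $i$ consists of $J_i$ cubes, called cells, where

$$
J_0=J_{2a+1}=q,\qquad J_i=J_{2a+1-i}=q^i\quad(1\le i\le a).
$$

Their side length is

$$
h_i=\big(\lceil\ell^{1/d}\rceil\lceil J_i^{1/d}\rceil\big)^{-1}\ge\tfrac14(\ell J_i)^{-1/d}.
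$$

All cells can be placed disjointly in $[0,1]^d$, by giving each level its own cube of side $\lceil\ell^{1/d}\rceil^{-1}$.

Index the cells of the two end levels by $y\in[q]$. For $1\le i\le a$, index those of levels $i$ and $2a+1-i$ by $(u,y)\in[q^{i-1}]\times[q]$, which we identify with $[q^i]$. A state in a cell emits the label $y$ of that cell. A state outside all cells emits a uniform symbol. Then $\int g_y=1/q$ for every $y$.

**Step 2: Transitions.** Fix $\phi,\chi\in C_c^\infty((0,1)^d)$ with $\int\phi=0$, $\int\phi^2=1$ and $\int\chi=1$. For a cell $c$, let $\phi_c$ be the copy of $\chi$ (at an end level) or of $\phi$ (at an inner level) translated and dilated to $c$, with unchanged height.

Let $s(1)=1$, $s(2)=-1$ and $s(y)=0$ otherwise. Let $H_J$ be the Hartley matrix,

$$
H_J(j,k)=\cos(2\pi jk/J)+\sin(2\pi jk/J).
$$

It satisfies $H_JH_J^\top=JI$, and its entries are bounded by $\sqrt2$.

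For $\Theta\in\{\pm1\}^{q^a\times q^a}$, define $J_i\times J_{i+1}$ matrices $W_i$ by

$$
W_0(y,y')=s(y),\qquad W_i(c,(u,y))=H_{q^i}(c,u)\quad(1\le i<a),
$$

$$
W_a=\Theta,\qquad W_{2a-i}=W_i^\top\quad(0\le i<a).
$$

For $\alpha>0$, put $t=1+\Delta$, where

$$
\Delta(z,z')=\alpha\sum_{i=0}^{2a}(h_i\wedge h_{i+1})^\beta\sum_{c,c'}W_i(c,c')\,\phi_c(z)\phi_{c'}(z').
$$

Here $c$ ranges over level $i$ and $c'$ over level $i+1$.

Since $\int\phi=0$ and $\sum_ys(y)=0$, the kernel $\Delta$ integrates to zero in each variable. The summands have disjoint supports, and a derivative of order $j\le\beta+1$ of a summand is $O\{\alpha(h_i\wedge h_{i+1})^{\beta-j}\}$. Thus $\Delta$ has supremum norm $O(\alpha)$, and also $\beta$-Hölder norm $O(\alpha)$ when $\beta>0$. There is consequently a constant $\alpha_0>0$ such that, for $\alpha\le\alpha_0$, this defines a model $P_\Theta\in\mathcal P$ with uniform stationary distribution.

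**Step 3: The observed law.** Expand the product $\prod_i\{1+\Delta(z_i,z_{i+1})\}$ in the likelihood. Each term splits the time points into isolated points and maximal runs joined by factors $\Delta$. An isolated point contributes $1/q$.

Along a run, the level increases by one at each step. The function $g_y$ is constant on each cell, and $\int\phi_c=0$ at inner levels. A run therefore contributes zero unless it starts at level $0$ and ends at level $2a+1$, in which case it has exactly $\ell$ points.

To evaluate such a run, let $\mathbf e_y$ be the standard basis vectors of $\mathbb R^q$, and define

$$
\xi(y_1)=\mathbf e_{y_1},\qquad\xi(y_1^{i+1})=\big(q^{-i/2}H_{q^i}^\top\,\xi(y_1^i)\big)\otimes\mathbf e_{y_{i+1}} .
$$

By induction, $\{\xi(v):v\in[q]^a\}$ is an orthonormal basis of $\mathbb R^{q^a}$.

Integrating over an inner level $i$ gives a factor $h_i^d$ and selects the cells whose label is the observed symbol. The same holds at the end levels. A run with word $w=y_0^{2a+1}$ thus contributes $q^{-\ell}\eta\,G_\Theta(w)$, where

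$$
G_\Theta(w)=s(y_0)\,s(y_{2a+1})\,\big\langle\xi(y_1,\dots,y_a),\ \Theta\,\xi(y_{2a},\dots,y_{a+1})\big\rangle,
$$

$$
\eta=q^{\ell+a(a-1)/2}\,\alpha^{2a+1}\prod_{i=0}^{2a}(h_i\wedge h_{i+1})^\beta\prod_{i=0}^{2a+1}h_i^d .
$$

Write $D_i=q^iP_\Theta(y_1^i)$. Then $D_i=1$ for $0\le i<\ell$. Separating terms according to whether the last point is isolated gives

$$
D_i=D_{i-1}+\eta\,G_\Theta(y_{i-\ell+1}^i)\,D_{i-\ell}\qquad(i\ge\ell). \tag{11}
$$

Let $\|\cdot\|_2$ be the $L^2$ norm for the uniform distribution on $[q]^\ell$. The map $\Theta\mapsto G_\Theta$ extends linearly to all real matrices, and orthonormality gives

$$
\|G_\Theta\|_2^2=4q^{-2}q^{-2a}\|\Theta\|_F^2. \tag{12}
$$

For sign matrices, $\|G_\Theta\|_2\le1$ and $\max_w|G_\Theta(w)|\le q^a$.

**Step 4: Choice of parameters.** As $\alpha$ ranges over $(0,\alpha_0]$, the amplitude $\eta$ takes every value in an interval $(0,\eta_{\max}]$. We have $\prod_iJ_i=q^{a(a+1)+2}$ and $\prod_i(J_i\vee J_{i+1})=q^{a^2+2a}$. The lower bound on $h_i$ then yields

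$$
\log\eta_{\max}\ge-\kappa a^2\log q-2(1+\gamma)\,a\log a-Ca .
$$

Put $a_*=\sqrt{\log n/(2\kappa\log q)}$, so that $q^{2a_*}=\psi(n)$. Let $a$ be the integer part of $a_*-2\log a_*/\log q-C_2$. Then

$$
\log n-2\kappa a^2\log q\ \ge\ 4\kappa\,a\,(a_*-a)\log q\ \ge\ 8\kappa\,a\log a+4\kappa C_2\,a\log q .
$$

Since $8\kappa\ge4(1+\gamma)$, a sufficiently large constant $C_2$ ensures that $\eta_{\max}^2\ge q^{2a}/n$. We may therefore choose

$$
\eta^2=\frac{q^{2a}}{32n}\ \ge\ \frac{c\,\psi(n)}{n(\log n)^2}. \tag{13}
$$

Let $\tau=\eta q^a$. Then $\tau\le\psi(n)/\sqrt n$, so $\ell\tau\to0$. Induction in (11) gives $|D_i/D_{i-1}-1|\le2\tau$, because this bound at earlier times implies $D_{i-\ell}/D_{i-1}\le(1-2\tau)^{-\ell}\le2$. Hence, for $i\ge\ell$,

$$
qP_\Theta(y_i\mid y_1^{i-1})=1+\eta\,\omega_i\,G_\Theta(y_{i-\ell+1}^i),\qquad\omega_i=\frac{D_{i-\ell}}{D_{i-1}}=1+O(\ell\tau). \tag{14}
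$$

In particular, given any past, the law of the next $\ell-1$ symbols is within a factor of two of the uniform law.

**Step 5: The Bayes risk.** Let $\Theta$ have independent uniform signs, and put $X=Y_1^{n-\ell+1}$. By (12) and (14), the expected $\chi^2$-divergence of each one-step conditional distribution from the uniform one is at most $8\eta^2$. Comparing $P_\Theta$ with the i.i.d. uniform process gives

$$
\sum_{j,k}I(\Theta_{jk};X)\le I(\Theta;X)\le8n\eta^2=q^{2a}/4 .
$$

Pinsker's inequality gives $\mathbb E\,\mathrm{Var}(\Theta_{jk}\mid X)\ge1-2I(\Theta_{jk};X)$. Every real matrix $\widehat\Theta(X)$ therefore satisfies

$$
\mathbb E\|\Theta-\widehat\Theta(X)\|_F^2\ge q^{2a}/2. \tag{15}
$$

Now let $Q$ be any predictor. For $v\in[q]^{\ell-1}$ and $y\in[q]$, define

$$
\widehat G_X(vy)=\{q\,Q(y\mid Xv)-1\}/\eta .
$$

Project $\widehat G_X$ orthogonally onto the linear span of the functions $G_\Theta$. Then (12) and (15) give

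$$
\mathbb E\|G_\Theta-\widehat G_X\|_2^2\ge2q^{-2}.
$$

Finally, use $\mathrm{KL}(P\|Q)\ge\frac12\sum_y\{P(y)-Q(y)\}^2$ and (14). Given $(\Theta,X)$, the law of $Y_{n-\ell+2}^n$ is at least half the uniform law. The Bayes risk of $Q$ is thus at least

$$
\frac{\eta^2}{4q}\,\mathbb E\|\omega_{n+1}G_\Theta-\widehat G_X\|_2^2\ \ge\ \frac{\eta^2}{4q}\Big\{\frac12\,\mathbb E\|G_\Theta-\widehat G_X\|_2^2-O(\ell^2\tau^2)\Big\}\ \ge\ c\,\eta^2 .
$$

By (13), $\mathrm{Risk}_n(\mathcal P)\ge c\,\psi(n)/\{n(\log n)^2\}$. This completes the proofs of Theorems 1 and 2. ∎
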